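\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{notation}[thm]{Notation}

\newcommand{\K}{\mathfrak{K}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\oS}{\mathscr{S}}
\newcommand{\tp}{\mathbf{ortp}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\nf}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Z}{\mathbb{Z}}

\title{Good frames and superlimits from stability in $\aleph_0$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
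We consider abstract elementary classes which, in $\aleph_0$, are categorical and stable and have amalgamation and no maximal models. Shelah and Vasey showed that if orbital types are determined by their finite restrictions, then such a class has a good $\aleph_0$-frame and a superlimit model of cardinality $\aleph_1$. We give a short direct proof, in which the symmetry axiom comes from one application of Fodor's lemma. The proof produces the frame without the locality assumption, and an example shows that this assumption can fail.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Good frames and superlimit models, both due to Shelah \cite{She09}, are two ways of saying that an abstract elementary class (AEC) is superstable at a given cardinal. Shelah and Vasey \cite[Theorem 1.2]{SV18} obtained both in ZFC from hypotheses on countable models alone. One of their hypotheses is \emph{$(<\aleph_0,\aleph_0)$-locality}: the orbital type of a finite tuple over a countable model is determined by its restrictions to finite sets.

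The difficulty in their theorem is the symmetry of nonforking. The familiar proof of symmetry goes through the order property \cite{BGKV16, VV17} and needs large models, which need not exist here. Instead, \cite{SV18} first constructs weak nonforking amalgams by a transfinite induction on towers. It then uses Scott sentences and the undefinability of well-ordering in $\mathbb{L}_{\omega_1,\omega}$ to turn an asymmetric amalgam into $2^{\aleph_0}$ types. The superlimit is obtained by comparing several amalgamation relations and the orderings they induce in $\aleph_1$, with the help of the general theory of good frames.

We are not aware of another proof. The consequence that there is a model of cardinality $\aleph_2$ has short proofs under weaker hypotheses \cite{Vas18, MY23, MVY24}, but these give neither the good $\aleph_0$-frame nor the superlimit. Boney and Vasey \cite{BV18} build good $\aleph_0$-frames for classes that are in addition saturative.

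\subsection{Main results}

We give a direct proof of the theorem of Shelah and Vasey, with locality removed from its first part.

\begin{thm}\label{main}
Let $\K$ be an AEC with $\LS(\K)=\aleph_0$. Suppose that, in $\aleph_0$, it is categorical and stable and has amalgamation and no maximal models.
\begin{enumerate}
\item (Theorem \ref{frame-thm}) $\K$ has a type-full good $(<\omega,\aleph_0)$-frame, and hence a good $\aleph_0$-frame.
\item (Theorem \ref{sl-thm}) If $\K$ is $(<\aleph_0,\aleph_0)$-local, then it has a superlimit model of cardinality $\aleph_1$.
\end{enumerate}
\end{thm}

The proof has three steps. First, a type over a countable model is fixed by all automorphisms that fix a certain finite set. Its nonforking extensions are its images under isomorphisms fixing that set. Second, Fodor's lemma shows that a type which violates symmetry has a forking extension which also violates it. Local character forbids repeating this forever. This step, Lemma \ref{descent}, replaces the towers and the infinitary logic. Third, symmetry and locality show that a type over a countable part of a union of saturated models is realized in any member of the chain that contains its finite set.

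We quote only the basic facts on universal and saturated models, Fodor's lemma, and the open mapping theorem for Polish groups. No result on splitting or on good frames is used. The refinements proved in \cite{SV18}, that the frame is $\text{good}^+$ and that categoricity can be dispensed with, are Corollaries \ref{goodp-cor} and \ref{nocat-cor}. Theorem \ref{example-thm}, which is not needed for the rest, shows that the first part of Theorem \ref{main} applies to classes that are not local. This answers \cite[Question 1.3]{SV18} negatively.

\subsection{Notes}

Section \ref{prelim-sec} fixes the setting. Sections \ref{nf-sec}, \ref{sym-sec} and \ref{sl-sec} carry out the three steps, and Section \ref{example-sec} contains the example. Standing hypotheses are stated at the start of the sections that use them.

Several ingredients are borrowed. Lemma \ref{homog} is \cite[Theorem 4.4]{SV18}, proved again here. Lemma \ref{support} is analogous to nonsplitting over a finite set \cite[I.5.6]{She09} and to Kueker's theorem on relations with few conjugates \cite{Kue68}. Counting the cuts of a rational chain of models, as in Lemma \ref{coherence}, is a device from the symmetry proofs of \cite[I.5.30]{She09} and \cite[Theorem 5.8]{SV18}. Chains like that of Lemma \ref{long-chain} are used in \cite{MY23, MVY24}. Extracting a Morley sequence by Fodor's lemma is a classical technique of Shelah \cite{She90}. Section \ref{sl-sec} condenses the use of symmetry in \cite[\S 3]{SV18}; compare also \cite{Har75, Van16}. What we have not found elsewhere is the descent in Lemma \ref{descent}, the construction of nonforking without locality, and the example.

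\section{Preliminaries}\label{prelim-sec}

For AECs and orbital (Galois) types, see \cite{Bal09}. A \emph{countable} model is one of cardinality $\aleph_0$. In this section we assume the following, which holds under the hypotheses of Theorem \ref{main}.

\begin{hypothesis}\label{base-hyp}
$\K$ is an AEC with $\LS(\K)=\aleph_0$ that is stable in $\aleph_0$. The class $\K_{\aleph_0}$ is nonempty and has amalgamation, joint embedding, and no maximal models.
\end{hypothesis}

Let $M\lea N$ be countable. We call $N$ \emph{universal over $M$} if every countable extension of $M$ embeds into $N$ over $M$. We call $N$ \emph{brimmed over $M$} if $N=\bigcup_{n<\omega}M_n$, where $M_0=M$ and each $M_{n+1}$ is universal over $M_n$. It is \emph{brimmed} if it is brimmed over some model. A member of $\K_{\aleph_1}$ is \emph{saturated} if it realizes every $1$-type over each of its countable $\lea$-submodels.

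A model $M\in\K_\lambda$ is \emph{superlimit} if every member of $\K_\lambda$ embeds into it, it is not maximal, and the union of any increasing chain of copies of $M$, of limit length less than $\lambda^+$, is a copy of $M$.

\begin{fact}\label{basic} \
\begin{enumerate}
\item (\cite[2.9]{GV06}, \cite[1.3.6]{ShVi99}) Every countable model has a universal extension, hence a brimmed one. If $N_\ell$ is brimmed over $M_\ell$ for $\ell=1,2$, then any isomorphism $M_1\cong M_2$ extends to an isomorphism $N_1\cong N_2$.
\item (\cite[\S I.2, II.1.14]{She09}) There is a saturated $\mon\in\K_{\aleph_1}$, unique up to isomorphism. Every member of $\K_{\aleph_0}\cup\K_{\aleph_1}$ embeds into $\mon$. Every countable extension of a countable $M\lea\mon$ embeds into $\mon$ over $M$. Every isomorphism between countable $\lea$-submodels of $\mon$ extends to an automorphism of $\mon$.
\end{enumerate}
\end{fact}

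\begin{notation}
Until Section \ref{example-sec}, the letters $L,M,N$ denote \emph{countable} $\lea$-submodels of $\mon$. By coherence, $\lea$ is inclusion on these. The letters $a,b,c,d$ denote \emph{finite tuples} from $\mon$, and $A$ denotes a finite set. We write $\Aut(M/A)$ for the pointwise stabilizer of $A$, and $a\equiv_X b$ if some member of $\Aut(\mon/X)$ sends $a$ to $b$.

The orbital type $\tp(a/M)$ is identified with the $\equiv_M$-class of $a$, and $\oS(M)$ is the set of these types, of all finite lengths. It is countable, since a universal extension of $M$ realizes all of them. An isomorphism $f:M\cong N$ sends $\tp(a/M)$ to $\tp(\sigma(a)/N)$, where $\sigma$ is any automorphism of $\mon$ extending $f$.
\end{notation}

\begin{lem}\label{homog}
Any two brimmed models containing $A$ are isomorphic over $A$. Moreover, $M$ is brimmed if and only if:
\begin{itemize}
\item[$(\ast)$] for all $a\in M$ and $b\in\mon$ there is $b'\in M$ with $b'\equiv_a b$.
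\end{itemize}
\end{lem}

\begin{proof}
If $\seq{M_n:n<\omega}$ witnesses that $M$ is brimmed and $a\in M_n$, then $M_{n+1}$ realizes $\tp(b/M_n)$. So $(\ast)$ holds. If $M$ and $N$ contain $A$ and satisfy $(\ast)$, then the finite partial maps from $M$ to $N$ that extend to members of $\Aut(\mon/A)$ form a back-and-forth system. Hence $M\cong_A N$. In particular, a model satisfying $(\ast)$ is isomorphic to a brimmed one, and so is brimmed.
\end{proof}

Call $\tp(a/M)$ \emph{basic} if no entry of $a$ lies in $M$. With this choice of basic types, the clauses of \cite[Definition 2.7]{SV18} that are not immediate from Hypothesis \ref{base-hyp} amount to the following.

\begin{defin}\label{frame-def}
A \emph{type-full good $(<\omega,\aleph_0)$-frame} is an isomorphism-invariant relation ``$p$ does not fork over $M$'', for $M\lea N$ and basic $p\in\oS(N)$, with these properties.
\begin{enumerate}
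\item \underline{Extension and uniqueness}: If $M\lea N$, each basic type over $M$ has exactly one basic extension to $N$ that does not fork over $M$.
\item \underline{Monotonicity and transitivity}: If $M_0\lea M_1\lea M_2$, a basic $p\in\oS(M_2)$ does not fork over $M_0$ if and only if $p$ does not fork over $M_1$ and $p\rest M_1$ does not fork over $M_0$. Nonforking passes to subtuples.
\item \underline{Local character}: If $\delta<\omega_1$ is limit and $\seq{M_i:i\le\delta}$ is increasing continuous, each basic $p\in\oS(M_\delta)$ does not fork over some $M_i$ with $i<\delta$.
\item \underline{Continuity}: For such a chain and such a $p$, if no $p\rest M_i$ with $i<\delta$ forks over $M_0$, then neither does $p$.
\item \underline{Limits}: For such a chain, every increasing sequence of basic types $p_i\in\oS(M_i)$, $i<\delta$, has a common basic extension to $M_\delta$.
\item \underline{Symmetry}: If $\tp(a/N)$ does not fork over $M$, $b\in N$, and $\tp(b/M)$ is basic, then $\tp(b/N')$ does not fork over $M$ for some $N'$ containing $M$ and $a$.
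\end{enumerate}
\end{defin}

The extension axiom in \cite{SV18} also allows new variables; for this, first lengthen the tuple by elements outside $M$. Restricting to $1$-types gives a good $\aleph_0$-frame.

Finally, the automorphism group of a countable structure is a Polish group, in which the pointwise stabilizers of finite sets form a basis of open neighborhoods of the identity.

\begin{fact}[{\cite[1.2.6]{BK96}}]\label{open}
A continuous surjective homomorphism between Polish groups is an open map.
\end{fact}

\section{Building a nonforking relation}\label{nf-sec}

Here we define nonforking and prove the first four properties in Definition \ref{frame-def}. In this section and the next we assume:

\begin{hypothesis}\label{cat-hyp}
Hypothesis \ref{base-hyp} holds and $\K$ is categorical in $\aleph_0$. In particular, every countable model is brimmed.
\end{hypothesis}

\begin{defin}
A finite $A\subseteq M$ is a \emph{support} of $p\in\oS(M)$ if $f(p)=p$ for all $f\in\Aut(M/A)$. For $M_0\lea M$, the type $p$ \emph{does not fork over $M_0$} if it has a support contained in $M_0$.
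\end{defin}

\begin{lem}\label{support}
Every $p\in\oS(M)$ has a support.
\end{lem}

\begin{proof}
Let $N$ be brimmed over $M$ and let $a\in N$ realize $p$. The group $G=\{g\in\Aut(N): g[M]=M\}$ is closed in $\Aut(N)$, hence Polish. The restriction map $G\to\Aut(M)$ is a continuous homomorphism, and it is onto by Fact \ref{basic}(1). So it is open, and the image of $\{g\in G: g(a)=a\}$ contains $\Aut(M/A)$ for some finite $A$. Every member of this image fixes $p$.
\end{proof}

Let $A$ be a support of $p\in\oS(M)$ and let $N$ be any model containing $A$. By Lemma \ref{homog} there is $f:M\cong_A N$. Put
\[
p^N:=f(p).
\]
This does not depend on $f$, because $A$ is a support. It does not depend on $A$ either: given two supports inside $N$, choose $f$ fixing both. Clearly $p^M=p$, the set $A$ is a support of $p^N$, and $(p^N)^{N'}=p^{N'}$ whenever $A\subseteq N'$. If $p$ is basic, so is $p^N$.

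\begin{lem}\label{coherence}
If $A$ is a support of $p$ and $A\subseteq N\lea N'$, then $p^{N'}\rest N=p^N$.
\end{lem}

\begin{proof}
Write $L\prec L'$ when $L'$ is brimmed over $L$. By amalgamation, $L\lea L'\prec L''$ implies $L\prec L''$, so $\prec$ is transitive. It is also dense: given $L\prec L'$, take any $L\prec L_1\prec L_2$ and move $L_1$ by an isomorphism $L_2\cong_L L'$. Inserting one model at a time, we obtain a $\prec$-increasing chain $\seq{N_s:s\in\mathbb{Q}\cap[0,1]}$ with $A\subseteq N_0$.

For real $r\in(0,1)$, let $N_{<r}=\bigcup_{s<r}N_s$. If $r<r'$, then $N_{<r}\prec N_{<r'}\prec N_1$. So each $p^{N_{<r}}$ is realized in $N_1$. As $N_1$ is countable, a single tuple realizes both $p^{N_{<r}}$ and $p^{N_{<r'}}$ for some $r<r'$. This proves the lemma for the pair $N_{<r}\prec N_{<r'}$.

By Lemma \ref{homog} and Fact \ref{basic}(1), every pair $N\prec N'$ with $A\subseteq N$ is isomorphic to this one over $A$, so the lemma holds for all such pairs. In general, take $N''$ brimmed over $N'$. Then $p^{N''}$ extends both $p^{N'}$ and $p^N$.
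\end{proof}

\begin{lem}\label{props}
Nonforking is invariant under isomorphisms and satisfies (1)--(4) of Definition \ref{frame-def}, both as stated and with the word ``basic'' deleted. The nonforking extension of $p$ to $N$ is $p^N$.
\end{lem}

\begin{proof}
Invariance is clear. Let $M\lea N$ and $p\in\oS(M)$. By Lemmas \ref{support} and \ref{coherence}, $p^N$ is a nonforking extension of $p$. If $q\in\oS(N)$ extends $p$ and has a support in $M$, then $p=q^M$ by Lemma \ref{coherence}, so $q=p^N$. This proves (1). It also shows that a finite subset of $M$ is a support of $p$ if and only if it is a support of $p^N$, which gives the equivalence in (2). A support for a tuple is a support for its subtuples. Property (3) holds because supports are finite, and (4) follows from (3) and (2).
\end{proof}

We use Lemma \ref{props} freely from now on. Local character and monotonicity, applied to the union of the chain, give:

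\begin{cor}\label{wf}
There are no $c$ and $M_0\lea M_1\lea\cdots$ such that $\tp(c/M_{n+1})$ forks over $M_n$ for every $n<\omega$. \qed
\end{cor}

\section{Symmetry from local character}\label{sym-sec}

We now prove symmetry and complete the frame. Write $a\nf{M}b$ if $\tp(a/N)$ does not fork over $M$ for some $N$ containing $M$ and $b$.

\begin{lem}\label{stationary}
If $a\nf{M}b$, $a'\nf{M}b'$, $a\equiv_M a'$ and $b\equiv_M b'$, then $ab\equiv_M a'b'$.
\end{lem}

\begin{proof}
Moving $a'b'$ by an automorphism over $M$, we may assume $b'=b$. Let $N$ and $N'$ witness $a\nf{M}b$ and $a'\nf{M}b$. Let $a''$ realize the nonforking extension of $\tp(a/M)$ to a model containing $N\cup N'$. By uniqueness, $a\equiv_N a''\equiv_{N'}a'$. Both $N$ and $N'$ contain $M$ and $b$.
\end{proof}

\begin{lem}\label{long-chain}
For any $c$ and $M$ there is an increasing continuous chain $\seq{M_\alpha:\alpha<\omega_1}$ with $M_0=M$ such that, for all $\alpha$, $M_{\alpha+1}$ is universal over $M_\alpha$ and $\tp(c/M_\alpha)$ does not fork over $M$.
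\end{lem}

\begin{proof}
At limits use continuity. Given $M_\alpha$, take $N$ universal over it, and let $c'$ realize the nonforking extension of $\tp(c/M_\alpha)$ to $N$. Choose $\sigma\in\Aut(\mon/M_\alpha)$ with $\sigma(c')=c$. By transitivity, $M_{\alpha+1}:=\sigma[N]$ works.
\end{proof}

\begin{defin}
A \emph{Morley pair} in $p\in\oS(M)$ is a pair $(c,d)$ of realizations of $p$ with $d\nf{M}c$. By extension, every realization of $p$ begins a Morley pair. By Lemma \ref{stationary}, all Morley pairs in $p$ have the same type over $M$. We call $p$ \emph{symmetric} if $cd\equiv_M dc$ for one, and hence for every, Morley pair $(c,d)$ in $p$.
\end{defin}

The next lemma is the main step of the paper.

\begin{lem}\label{descent}
Every type is symmetric.
\end{lem}

\begin{proof}
Suppose that $p=\tp(c/M)$ is not symmetric. We find $N$ containing $M$ such that $\tp(c/N)$ is not symmetric and forks over $M$. Repeating this $\omega$ times contradicts Corollary \ref{wf}.

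Take $\seq{M_\alpha:\alpha<\omega_1}$ from Lemma \ref{long-chain}, and let $c_\alpha\in M_{\alpha+1}$ realize $\tp(c/M_\alpha)$. For $\alpha<\beta$ we have $c_\alpha\in M_\beta$, so
\begin{equation}\label{pairs}
(c_\alpha,c_\beta)\text{ and }(c_\alpha,c)\text{ are Morley pairs in }p.
\end{equation}

Write $\mon$ as the union of an increasing continuous chain $\seq{N_\alpha:\alpha<\omega_1}$, where $N_0$ contains $M$ and $c$. For each limit $\alpha$, local character gives $\gamma<\alpha$ such that $\tp(c_\alpha/N_\alpha)$ does not fork over $N_\gamma$. By Fodor's lemma, one $\gamma$ works for uncountably many $\alpha$. Since $\oS(N_\gamma)$ is countable, there are $q\in\oS(N_\gamma)$ and an uncountable $X\subseteq\omega_1\setminus\gamma$ such that $\tp(c_\alpha/N_\alpha)$ is the nonforking extension of $q$ for every $\alpha\in X$. Fix $\alpha<\beta$ in $X$ with $c_\alpha\in N_\beta$.

\underline{The type $q$ is not symmetric.} By the choice of $\alpha$ and $\beta$, $(c_\alpha,c_\beta)$ is a Morley pair in $q$. By \eqref{pairs}, $c_\alpha c_\beta$ and $c_\beta c_\alpha$ have different types already over $M$.

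\underline{The type $q$ forks over $M$.} Otherwise $c_\alpha\nf{M}c$, since $c\in N_\gamma$. Then $(c,c_\alpha)$ is a Morley pair in $p$. By \eqref{pairs}, so is $(c_\alpha,c)$. Hence $cc_\alpha\equiv_M c_\alpha c$, and $p$ is symmetric, a contradiction.

Now choose $\sigma\in\Aut(\mon/M)$ with $\sigma(c_\alpha)=c$, and let $N=\sigma[N_\gamma]$.
\end{proof}

\begin{cor}\label{symmetry}
If $a\nf{M}b$, then $b\nf{M}a$.
\end{cor}

\begin{proof}
Let $(ab,a'b')$ be a Morley pair in $\tp(ab/M)$. Then $a'\nf{M}b$ and $b'\nf{M}a$. Lemma \ref{stationary} gives $ab\equiv_M a'b$, and Lemma \ref{descent} gives $a'b\equiv_M ab'$. So $ab\equiv_M ab'$, and $b\nf{M}a$ by invariance.
\end{proof}

\begin{thm}\label{frame-thm}
Nonforking, restricted to basic types, is a type-full good $(<\omega,\aleph_0)$-frame.
\end{thm}

\begin{proof}
Lemma \ref{props} gives (1)--(4) of Definition \ref{frame-def}. Corollary \ref{symmetry} gives (6), as nonforking extensions of basic types are basic.

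Property (5) is standard \cite[11.1]{Bal09}; here is the argument. Passing to a cofinal sequence, assume $\delta=\omega$. Let $a_n$ realize $p_n$, choose $\tau_n\in\Aut(\mon/M_n)$ with $\tau_n(a_{n+1})=a_n$, and put $\sigma_n=\tau_0\cdots\tau_{n-1}$. The maps $\sigma_n\rest M_n$ increase with $n$, and their union extends to some $\sigma\in\Aut(\mon)$. Then $\sigma^{-1}(a_0)=\sigma^{-1}\sigma_n(a_n)$ realizes $p_n$ for every $n$. None of its entries lies in any $M_n$, so its type over $M_\omega$ is basic.
\end{proof}

\section{Building a superlimit in $\aleph_1$}\label{sl-sec}

In this section we show that $\mon$ is superlimit. Except in Corollary \ref{nocat-cor}, we assume:

\begin{hypothesis}
Hypothesis \ref{cat-hyp} holds and $\K$ is $(<\aleph_0,\aleph_0)$-local.
\end{hypothesis}

Locality enters only through the following lemma.

\begin{lem}\label{finchar}
If $M\lea N$ and $a\nf{M}b$ for all $b\in N$, then $\tp(a/N)$ does not fork over $M$.
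\end{lem}

\begin{proof}
Let $a'$ realize the nonforking extension of $\tp(a/M)$ to $N$. By Lemma \ref{stationary}, $ab\equiv_M a'b$ for all $b\in N$. So $a$ and $a'$ have the same type over each finite subset of $N$, and hence over $N$.
\end{proof}

\begin{lem}\label{reflect}
Let $M\lea D\lea\mon$, with $D$ possibly uncountable, and let $M\lea N$. There is a countable $M^\ast$ with $M\lea M^\ast\lea D$ such that, for all $a\in D$, if $\tp(a/M^\ast)$ does not fork over $M$, then neither does $\tp(a/N)$.
\end{lem}

\begin{proof}
By Corollary \ref{wf}, for each $b\in N$ there is $M_b$ with $M\lea M_b\lea D$ such that $\tp(b/L)$ does not fork over $M_b$ whenever $M_b\lea L\lea D$. Let $M^\ast\lea D$ contain all the countably many $M_b$.

Let $a$ be as in the statement and let $b\in N$. Taking $L\lea D$ that contains $M^\ast$ and $a$, we see that $b\nf{M^\ast}a$. Then $a\nf{M^\ast}b$ by Corollary \ref{symmetry}, and $a\nf{M}b$ by transitivity. Apply Lemma \ref{finchar}.
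\end{proof}

\begin{thm}\label{sl-thm}
$\mon$ is a superlimit model of cardinality $\aleph_1$.
\end{thm}

\begin{proof}
Universality is part of Fact \ref{basic}. To see that $\mon$ is not maximal, apply Lemma \ref{long-chain} to some $M$ and an element $c\notin M$. The union of the chain is saturated, hence isomorphic to $\mon$. It omits $c$, because each $\tp(c/M_\alpha)$ is basic. So it has $\mon$ as a proper extension.

Now let $\seq{D_i:i<\delta}$, with $\delta<\omega_2$ limit, be an increasing chain of saturated models. Its union $E$ has cardinality $\aleph_1$, so we may assume $E\lea\mon$. It suffices to show that $E$ is saturated.

Let $p$ be a $1$-type over a countable $L\lea E$, with support $A$. Choose $i$ and $M$ with $A\subseteq M\lea D_i$, and choose $N$ containing $M\cup L$. Take $M^\ast$ from Lemma \ref{reflect} for $D=D_i$. As $D_i$ is saturated, some $a\in D_i$ realizes $p^{M^\ast}$, the nonforking extension of $p^M$. By the choice of $M^\ast$, $\tp(a/N)$ is also a nonforking extension of $p^M$, so it equals $p^N$. By Lemma \ref{coherence}, $a$ realizes $p^L=p$.
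\end{proof}

This completes the proof of Theorem \ref{main}. The next two corollaries recover the additional conclusions of \cite[Theorem 5.8, Corollary 5.9]{SV18}.

\begin{cor}\label{goodp-cor} \
\begin{enumerate}
\item Weak nonforking amalgamation is symmetric. That is, if $M_0\lea M_1,M_2$ and $\tp(b/M_2)$ does not fork over $M_0$ for all $b\in M_1$, then $\tp(a/M_1)$ does not fork over $M_0$ for all $a\in M_2$.
\item Let $\seq{M_i:i<\omega_1}$ be increasing, let $M_0\lea N$, and let $a_i\in M_{i+2}$ be such that $\tp(a_i/M_{i+1})$ does not fork over $M_0$. Then $\tp(a_i/N)$ does not fork over $M_0$ for all large enough $i$. In particular, the frame is $\text{good}^+$ in the sense of \cite[Definition 3.13]{SV18}.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), combine Corollary \ref{symmetry} and Lemma \ref{finchar}. For (2), apply Lemma \ref{reflect} with $M=M_0$ and $D=\bigcup_i M_i$, and take $i$ so large that $M^\ast\lea M_{i+1}$.
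\end{proof}

\begin{cor}\label{nocat-cor}
Assume only Hypothesis \ref{base-hyp}. Then the countable brimmed model is superlimit, and the AEC $\K'$ that it generates has a type-full good $(<\omega,\aleph_0)$-frame. If types over this model are determined by their finite restrictions, then $\mon$ is superlimit in both $\K'$ and $\K$.
\end{cor}

\begin{proof}
The brimmed model is universal by joint embedding, and it is not maximal. Condition $(\ast)$ of Lemma \ref{homog} is preserved by unions of chains, so it is superlimit. The $\lea$-directed unions of its copies, ordered by $\lea$, therefore form an AEC $\K'$ with $\LS(\K')=\aleph_0$ which is categorical in $\aleph_0$ \cite[II.1.23]{She09}.

Every countable model has a proper brimmed extension. So $\K'$ has amalgamation and no maximal models in $\aleph_0$, its types over countable models are those of $\K$, and $\mon$ is its saturated model of cardinality $\aleph_1$. Thus Theorem \ref{frame-thm} applies to $\K'$. Types over finite sets that are equal in $\K'$ are equal in $\K$, so the last assumption makes $\K'$ local. By Theorem \ref{sl-thm}, $\mon$ is then superlimit in $\K'$. Being universal in $\K_{\aleph_1}$, it is superlimit in $\K$.
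\end{proof}

\section{A good frame without locality}\label{example-sec}

We end by showing that locality does not follow from the other hypotheses. The coding by affine copies of $\Z_2$-vector spaces is in the style of Hart and Shelah \cite{HS90}. Each new point of an extension will have a color that the base model detects but none of its finite subsets does.

\begin{thm}\label{example-thm}
There is an AEC in a countable vocabulary that satisfies Hypothesis \ref{cat-hyp}, and so has a good $\aleph_0$-frame, but is not $(<\aleph_0,\aleph_0)$-local.
\end{thm}

\begin{proof}
Let $\Z_2^{(X)}$ be the group of finitely supported functions $X\to\Z_2$, and let $1_Y$ be the characteristic function of $Y$. For an infinite set $I$ and $\chi:I\to\Z_2$, let $M(I,\chi)$ be the disjoint union of
\[
I,\qquad F=I\times\Z_2^{(\omega)},\qquad E_n=\{n\}\times\Z_2^{(I)}\quad(n<\omega),
\]
each named by a predicate. It carries the following structure, where functions return their first argument outside their intended domains:
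\begin{itemize}
\item the projection $\pi:F\to I$;
\item for each $n$, the map $(i,u)\mapsto(i,u+1_{\{n\}})$ on $F$;
\item the map sending $i\in I$ and $(n,v)\in E_n$ to $(n,v+1_{\{i\}})$;
\item the relation $R$ that holds of $(i,u)\in F$ and $(n,v)\in E_n$ when $u(n)+v(i)+\chi(i)=1$.
\end{itemize}
Let $K$ be the class of isomorphic copies of these structures.

A \emph{thread} of $M\in K$ is a sequence of points $e_n\in E_n^M$ such that, for each $x\in F^M$, the truth value of $R(x,e_n)$ is eventually constant. The eventual value depends only on $\pi(x)$; call it the \emph{color} of $\pi(x)$. In $M(I,\chi)$, the points $(n,0)$ form a thread with coloring $\chi$. Conversely, take a thread of $M$ with coloring $\chi$. Each fiber $\pi^{-1}(i)$ has exactly one point $x_i$ for which $R(x_i,e_n)$ is constant in $n$. The assignments $x_i\mapsto(i,0)$ and $e_n\mapsto(n,0)$ then determine a canonical isomorphism $M\cong M(I^M,\chi)$.

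Let $M\lea N$ mean that $M$ is a substructure of $N$ and some thread of $M$ is a thread of $N$. If $x\in F^N\setminus F^M$, then $\pi(x)\notin M$, so $R(x,\cdot)$ is constant on each $E_n^M$. Hence ``some thread'' is equivalent to ``every thread'', and the color of a point of $I^N\setminus I^M$ does not depend on the thread of $M$ used.

\underline{$\K=(K,\lea)$ is an AEC with $\LS(\K)=\aleph_0$.} Transitivity and coherence follow from the previous paragraph. Given a chain, fix a thread of its first member. The resulting canonical isomorphisms are compatible, so the union is in $K$. The thread is a thread of the union and of every $\lea$-upper bound of the chain, which gives the chain axioms. Finally, $M(J,\chi\rest J)\lea M(I,\chi)$ for all infinite $J\subseteq I$.

\underline{Hypothesis \ref{cat-hyp} holds.} Up to isomorphism over $M(I,\chi)$, its extensions are the $M(J,\chi')$ with $\chi\subseteq\chi'$. So $\K$ has amalgamation and no maximal models in $\aleph_0$. Adding $\aleph_0$ points of each color to a countable model gives a universal extension, so $\K$ is stable in $\aleph_0$. For categoricity, let $I=\omega$, $u_i=\chi(i)\cdot 1_{[0,i)}$ and $v_n=\chi\cdot 1_{[0,n]}$. Then $u_i(n)+v_n(i)=\chi(i)$. So $(i,u)\mapsto(i,u+u_i)$ and $(n,v)\mapsto(n,v+v_n)$ define an isomorphism $M(\omega,\chi)\cong M(\omega,0)$.

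\underline{Locality fails.} Let $M=M(\omega,0)$, and let $N$ extend it by two points $j_0,j_1$ of colors $0$ and $1$. Embeddings over $M$ preserve colors, so $j_0$ and $j_1$ have different types over $M$. Let $\tau$ be the transposition of $j_0$ and $j_1$, and fix $k<\omega$. Define $h$ to be $\tau$ on $I^N$, the identity on $F^M$, and
\[
h(j_\ell,u)=(j_{1-\ell},\,u+1_{[0,k)}),\qquad
h(n,v)=\begin{cases}(n,\,v\circ\tau)&\text{if }n<k,\\ (n,\,v\circ\tau+1_{\{j_0,j_1\}})&\text{if }n\ge k.\end{cases}
\]
This map commutes with the functions. In the sum defining $R((j_\ell,u),(n,v))$, it changes the color and exactly one of the other two terms. The sums for points of $F^M$ are unchanged. So $h$ is an automorphism of $N$ that sends $j_0$ to $j_1$ and fixes $M\setminus\bigcup_{n\ge k}E_n^M$ pointwise. As $k$ is arbitrary, $j_0$ and $j_1$ have the same type over every finite subset of $M$.
\end{proof}

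\end{document}
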